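# Ekman layers and Taylor columns in bounded containers: the fast rotation limit for ill-prepared data

Claude

*Autonomous unpublished manuscript*

## Abstract

We consider the 3-D Navier–Stokes–Coriolis system with eddy viscosity $\Delta_h+\beta\varepsilon\partial_z^2$ in a bounded container with no-slip walls, in the limit of vanishing Rossby number $\varepsilon$. The initial data are ill-prepared and only square integrable.

In a cylinder with an arbitrary bounded cross-section, every family of Leray solutions converges strongly, for positive times, to the 2-D Navier–Stokes flow with Ekman friction. This removes both the geometric assumption and the genericity assumption from the theorem of Bresch, Desjardins and Gérard-Varet (2004).

In containers with obstacles, steps or slopes of order one, we identify the weak limit and so justify the formation of Taylor columns for this model. The proofs combine a local compensated compactness argument with a virial identity for inertial waves.

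**Keywords:** rotating fluids; Ekman layers; Taylor columns; inertial waves; ill-prepared data; compensated compactness.

## Notation and conventions

We write $x=(x_h,z)\in\mathbb R^2\times\mathbb R$ and $u=(u_h,u_3)$. The index $h$ marks horizontal operators. For $a=(a_1,a_2)$ we set $a^\perp=(-a_2,a_1)$ and $\operatorname{curl}_h a=\partial_1a_2-\partial_2a_1$, and we identify $a$ with $(a,0)$. Moreover $\nabla_h^\perp=(-\partial_2,\partial_1)$ and $Ju=e_3\times u=(u_h^\perp,0)$.

The norm and scalar product of $L^2(\Omega)$ are $\|\cdot\|$ and $(\cdot,\cdot)$. Fields on $\Omega$ are extended by zero to $\mathbb R^3$. The symbol $C^\infty_{c,\sigma}$ stands for smooth, compactly supported, divergence-free fields. The constants $c,C>0$, and those implicit in $O(\cdot)$, are independent of $\varepsilon$.

## 1. Introduction

### 1.1. Rotating flows in a container: some physical insight

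Let $\Omega\subset\mathbb R^3$ be bounded and open, and fix $\beta>0$. We study the system

$$
\begin{cases}
\partial_tu+u\cdot\nabla u+\dfrac1\varepsilon\, e_3\times u-\Delta_hu-\beta\varepsilon\,\partial_z^2u+\nabla p=0,\\[1ex]
\operatorname{div}u=0,\qquad u_{|\partial\Omega}=0,\qquad u_{|t=0}=u_0^\varepsilon .
\end{cases}\tag{NSC}
$$

The anisotropic viscosity is the usual model of turbulent friction in oceanography [3]. The horizontal coefficient has been set to $1$ by rescaling time.

Three phenomena are expected as $\varepsilon\to0$, see [10].

- The flow becomes columnar. It avoids the whole vertical shadow of an obstacle, as Taylor observed [21].
- Horizontal walls carry *Ekman layers* of thickness $\varepsilon$, which slow the columns down.
- Data that are not columnar, called *ill-prepared*, generate *inertial waves* with frequencies of order $1/\varepsilon$.

The waves are the main obstruction to a proof. They carry energy of order one, they cannot escape from a bounded container, and their spectral theory depends in a delicate way on its shape [18].

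### 1.2. Previous results

For a flat layer without side walls, the limit is well understood. Grenier and Masmoudi [11] treated well-prepared data. Masmoudi [16] treated general data in a periodic layer by filtering the waves; see also [17] for isotropic viscosity. In the infinite layer, Chemin, Desjardins, Gallagher and Grenier [2] used Strichartz estimates to reach all $L^2$ data. Saint-Raymond [19] obtained the mean motion in a flat layer by weak compactness methods adapted to boundary layers.

The closest work to ours is that of Bresch, Desjardins and Gérard-Varet [1]. They proved strong convergence for ill-prepared data in a cylinder, under a geometric assumption on the cross-section and a genericity condition on the singular operator.

For non-flat bottoms, Gérard-Varet [9] considered periodic roughness of size $\varepsilon$. Chemin, Fanelli and Gallagher [4] considered topography of order one, with small isotropic viscosity, a special geometry and small well-prepared data; see also [13]. We know of no convergence result for (NSC) with ill-prepared data and topography of order one.

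### 1.3. Novelties

Our results can be summarised as follows. The precise statements are Theorems 2.3 and 2.4.

**Theorem.** *In the containers described in Section 2.1, every family of Leray solutions converges weakly to the same columnar flow. This flow is at rest above and below slopes. Where floor and ceiling are flat and at distance $H$, it solves the 2-D Navier–Stokes equations with friction $\sqrt{2\beta}/H$. In every bounded cylinder, the convergence is strong for positive times as soon as the data converge strongly in $L^2$.*

No smallness or non-resonance condition is needed, and the cross-section of the cylinder may be any bounded open set. For ill-prepared data over topography, we obtain strong convergence of the vertical velocity and of the depth-integrated velocity, but not of the full velocity.

The proof has three ingredients.

The first is compensated compactness, introduced for acoustic waves by Lions and Masmoudi [15] and for rotating fluids by Gallagher and Saint-Raymond [8]. We split the convective term into vertical averages and oscillations, as in [7] and in Chapters 2 and 3 of [20]. Those works rely on a uniform $H^1$ bound and on slip conditions, and we have neither. We use a weighted vertical average instead, which gives an exact local wave system with admissible test functions.

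The second is the use of the classical Ekman profile, and of its complex conjugate, as test functions, in the spirit of [19]. One profile gives the friction term. The other gives a sharp lower bound for the dissipation.

The third is a Rellich-type identity for horizontal dilations. It shows that, in every bounded open set, no inertial mode is compatible with the no-slip condition on the non-horizontal walls. The link between the absence of such modes and instantaneous damping goes back to [6] for acoustic waves, and to [5] in an abstract setting. Here it replaces the construction of side-wall and corner layers.

### 1.4. Overview of the contents

Section 2 fixes the setting and states the results. Section 3 contains the uniform bounds, the constraints on the limit and the analysis of the Ekman layers. In Section 4 we pass to the limit in the convective term. Section 5 deals with the damping of the waves and with strong convergence. Classical facts are collected in the Appendix.

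## 2. Setting of the problem and main results

### 2.1. The containers

A *chamber* of $\Omega$ is a set $Q=\omega\times(z^-,z^+)\subset\Omega$, with $\omega\subset\mathbb R^2$ open, such that $\omega\times\{z^-,z^+\}$ does not meet $\Omega$.

A point of $\partial\Omega$ is *sloping* if, near it, $\Omega$ is the region above or below the graph $z=f(x_h)$ of a $C^1$ function with non-vanishing gradient.

We consider two classes of bounded open sets.

**(CYL)** $\Omega=\omega\times(0,H)$, where $\omega\subset\mathbb R^2$ is any bounded open set. There is a single chamber, $Q_1=\Omega$.

**(TOP)** $\Omega$ contains $N\ge0$ disjoint chambers $Q_j=\omega_j\times(z_j^-,z_j^+)$ such that:

- each $\omega_j$ is a finite union of Lipschitz domains with disjoint closures;
- the indicator functions of the intervals $(z_j^-,z_j^+)$ are linearly independent;
- for almost every $x\in\Omega\setminus\bigcup_jQ_j$, the maximal vertical segment of $\Omega$ through $x$ has a sloping endpoint.

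The second condition holds, for instance, for chambers of different depths under a flat lid. We set $H_j=z_j^+-z_j^-$. We define $\gamma=\sqrt{2\beta}/H_j$ on $Q_j$, and $\gamma=0$ elsewhere.

### 2.2. Finite energy weak solutions

Let $\mathcal C=C^\infty_{c,\sigma}(\Omega)$. We denote by $\mathcal H$, $\mathcal V_h$ and $\mathcal V$ its closures for the norms
$$\|u\|,\qquad (\|u\|^2+\|\nabla_hu\|^2)^{1/2},\qquad (\|u\|^2+\|\nabla u\|^2)^{1/2}.$$
Let $\mathbb P$ be the orthogonal projection onto $\mathcal H$. The operator $L=\mathbb PJ$ is bounded and skew-adjoint on $\mathcal H$. We set
$$\mathcal A_\varepsilon(u,\Phi)=(\nabla_hu,\nabla_h\Phi)+\beta\varepsilon(\partial_zu,\partial_z\Phi).$$

**Definition 2.1.** A *finite energy weak solution* with datum $u_0^\varepsilon\in\mathcal H$ is a field $u\in C_w([0,\infty);\mathcal H)\cap L^2_{\rm loc}([0,\infty);\mathcal V)$ such that $u(0)=u_0^\varepsilon$ and, for all $0\le s\le t$ and all $\Phi\in C^1([0,t];\mathcal H)\cap C([0,t];\mathcal V)$,

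$$
\big[(u,\Phi)\big]_s^t=\int_s^t\Big\{(u,\partial_t\Phi)+(u\otimes u,\nabla\Phi)-\mathcal A_\varepsilon(u,\Phi)-\frac1\varepsilon(Ju,\Phi)\Big\},\tag{2.1}
$$

$$
\|u(t)\|^2+2\int_0^t\mathcal A_\varepsilon(u,u)\le\|u_0^\varepsilon\|^2.\tag{2.2}
$$

Such solutions exist by the Leray–Hopf construction [3, 22]. They are not known to be unique, and our results hold for any choice.

### 2.3. Main results

Let $\mathcal D$ be the space of columnar fields
$$\varphi=\sum_j\varphi_j(x_h)\mathbf 1_{Q_j},\qquad\varphi_j\in C^\infty_{c,\sigma}(\omega_j),\qquad\text{with } L\varphi=0 .$$
Cutting off in $z$ shows that such sums belong to $\mathcal V_h$. Let $\mathcal G$ and $\mathcal W$ be the closures of $\mathcal D$ in $\mathcal H$ and in $\mathcal V_h$. Let $\Pi$ be the orthogonal projection onto $\mathcal G$.

The limit problem is to find $v\in L^\infty(\mathbb R_+;\mathcal G)\cap L^2_{\rm loc}([0,\infty);\mathcal W)$ such that, for all $\varphi\in\mathcal D$,

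$$
(v(t),\varphi)+\int_0^t\big\{(\nabla_hv,\nabla_h\varphi)+(\gamma v,\varphi)-(v\otimes v,\nabla_h\varphi)\big\}=(u_0,\varphi).\tag{2.3}
$$

It has at most one solution, see (A2) in the Appendix.

**Remark 2.2.** If $\psi\in C_c^\infty(\omega_j)$, then $\psi\mathbf 1_{Q_j}$ is smooth in $\Omega$ and $J(\nabla_h^\perp\psi\,\mathbf 1_{Q_j})=-\nabla(\psi\mathbf 1_{Q_j})$ there. Hence $\nabla_h^\perp\psi\,\mathbf 1_{Q_j}\in\mathcal D$.

More generally, $J\varphi$ is always curl-free in $\Omega$. It is a gradient, so that $L\varphi=0$ is automatic, if $\Omega$ is simply connected or if every vertical line meets $\Omega$ in an interval. The latter case includes (CYL). In these situations (2.3) means that $v=\sum_j v_j\mathbf 1_{Q_j}$, where each $v_j$ solves

$$
\partial_tv_j+v_j\cdot\nabla_hv_j-\Delta_hv_j+\frac{\sqrt{2\beta}}{H_j}v_j+\nabla_hp_j=0,\qquad\operatorname{div}_hv_j=0,\qquad {v_j}_{|\partial\omega_j}=0 .
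$$

Our first theorem covers both classes of containers.

**Theorem 2.3.** *Let $\Omega$ be of type* (CYL) *or* (TOP). *Let $u_0^\varepsilon\rightharpoonup u_0$ in $\mathcal H$, and let $u^\varepsilon$ be any corresponding finite energy weak solutions. Then (2.3) has a solution $v$, and the following holds for every $T>0$.*

1. *$u^\varepsilon\rightharpoonup v$ in $L^2(0,T;\mathcal V_h)$. For each $\varphi\in\mathcal G$, we have $(u^\varepsilon(t),\varphi)\to(v(t),\varphi)$ uniformly on $[0,T]$.*
2. *For each $\psi\in L^2(\Omega)^3$, we have $(u^\varepsilon-v,\psi)\to0$ in $L^2(0,T)$. Moreover $u_3^\varepsilon\to0$ in $L^2((0,T)\times\Omega)$, and $\int(u^\varepsilon-v)\,dz\to0$ in $L^2((0,T)\times\mathbb R^2)$.*
3. *If $u_0^\varepsilon\to u_0$ strongly and $u_0\in\mathcal G$, then $u^\varepsilon\to v$ in $L^\infty(\mathbb R_+;L^2(\Omega))$.*

In a cylinder, $\Pi u_0$ is the vertical average of the horizontal part of $u_0$, and no preparation of the data is needed for strong convergence.

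**Theorem 2.4.** *Let $\Omega$ be of type* (CYL), *and let $u_0^\varepsilon\to u_0$ strongly in $\mathcal H$. Then, for every $\tau>0$,*

$$
\sup_{t\ge\tau}\|u^\varepsilon(t)-v(t)\|^2+\int_\tau^\infty\|\nabla_h(u^\varepsilon-v)\|^2\longrightarrow0 ,
$$

$$
2\int_0^\tau\|\nabla_hu^\varepsilon\|^2\longrightarrow\|u_0-\Pi u_0\|^2+2\int_0^\tau\|\nabla_hv\|^2 .
$$

Thus the horizontal viscosity dissipates the whole energy of the waves in an initial layer of vanishing duration.

**Remark 2.5.** Consider a cylindrical tank with a simply connected Lipschitz base. If a ball is held inside it, the limit flow vanishes in the entire vertical shadow of the ball, and satisfies the no-slip condition on the edge of that shadow. If a flat disc of positive thickness lies on the floor, the flows above it and around it are independent and have different friction coefficients. Finally, if $\Omega$ is itself a ball, then $N=0$ and $v=0$.

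## 3. Analysis of the singular perturbation

From now on the assumptions of Theorem 2.3 are in force, $T>0$ is fixed, and we often write $u$ for $u^\varepsilon$. When working in one chamber, we translate it to $Q=\omega\times(0,H)$ and set $d=\min(z,H-z)$.

### 3.1. Uniform bounds

Set $D(t)=1+\mathcal A_\varepsilon(u,u)^{1/2}$. By (2.2), $D$ is bounded in $L^2(0,T)$. Since $\partial_zu_3=-\operatorname{div}_hu_h$, we have

$$
\|u\|\le C,\qquad\|\nabla_hu\|+\|\partial_zu_3\|+\sqrt\varepsilon\,\|\partial_zu\|\le CD.\tag{3.1}
$$

In a chamber, $u$ vanishes at $z=0$ and $z=H$. Integrating from the nearest wall gives

$$
\|u(\cdot,z)\|_{L^2(\omega)}\le C\sqrt{d/\varepsilon}\;D,\qquad\|u_3(\cdot,z)\|_{L^2(\omega)}\le C\sqrt d\;D.\tag{3.2}
$$

We will use test functions of the following form. Let $g\in H^1_0(0,H;H^2(\mathbb R^2))^2$ have horizontal support in a compact subset of $\omega$, and assume $\operatorname{div}_h\int_0^Hg\,dz=0$. Then

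$$
\mathcal Rg:=\Big(g,\,-\int_0^z\operatorname{div}_hg\,dz'\Big)\mathbf 1_Q\in\mathcal V.\tag{3.3}
$$

Indeed, cut $g$ off in $z$, restore its vertical integral with a fixed bump function of $z$, and mollify. This approximates $g$ by fields which $\mathcal R$ maps into $\mathcal C$.

### 3.2. Constraints on the limit dynamics

After extraction, $u^\varepsilon\rightharpoonup v$ weakly in $L^2(0,T;\mathcal V_h)$ and weakly-$*$ in $L^\infty(0,T;\mathcal H)$, for every $T$. Testing (2.1) with $\varepsilon\psi$, where $\psi\in\mathcal C$, gives $Lv=0$. The next proposition then shows that $v(t)\in\mathcal W$ for almost every $t$.

**Proposition 3.1.** $\mathcal V_h\cap\ker L=\mathcal W$.

*Proof.* The inclusion $\supset$ is clear. Let $U\in\mathcal V_h$ satisfy $LU=0$. Then $\operatorname{curl}JU=0$ in $\Omega$, that is, $\partial_zU_h=0$ and $\operatorname{div}_hU_h=0$ in $\Omega$.

The zero extension of $U$ is divergence-free and has $\nabla_hU\in L^2(\mathbb R^3)$. Hence $U_3\in H^1(\mathbb R^3)$. Its vertical derivative vanishes almost everywhere in $\Omega$, and also almost everywhere outside $\Omega$, where $U_3=0$. Thus $U_3=0$.

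In case (CYL), $U$ equals the vertical average of $U_h$. This averaging is continuous on $\mathcal V_h$ and maps $\mathcal C$ into $\mathcal D$, so $U\in\mathcal W$.

Consider case (TOP). In a small box around a sloping point we have, say, $U=w(x_h)\mathbf 1_{\{z>f(x_h)\}}$. Looking at slices above the graph shows that $w\in H^1$. Then
$$\nabla_hU=\nabla_hw\,\mathbf 1_{\{z>f\}}-w\otimes\nabla_hf\;\delta(z-f),$$
and this is in $L^2$ only if $w=0$. Countably many such boxes cover the sloping points, and $U$ is constant on almost every vertical segment of $\Omega$. Therefore $U=\sum_jw_j(x_h)\mathbf 1_{Q_j}$.

Extend $w_j$ by zero outside $\omega_j$. For almost every $z$, the slice $\sum_j\mathbf 1_{(z_j^-,z_j^+)}(z)\,w_j$ is a divergence-free field in $H^1(\mathbb R^2)$. By linear independence, the same is true of each $w_j$. So $w_j=\nabla_h^\perp\psi_j$, where $\psi_j$ is locally $H^2$ and is constant on each component of $\mathbb R^2\setminus\overline{\omega}_j$. These components are finitely many and have disjoint closures.

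Subtract from $\psi_j$ a smooth function which takes the same constant values near those closures. By (A3), the difference belongs to $H^2_0(\omega_j)$. By Remark 2.2 we obtain $U=U'+\varphi$, with $U'\in\mathcal W$ and $\varphi=\sum_j\varphi_j\mathbf 1_{Q_j}$, $\varphi_j\in C^\infty_{c,\sigma}(\omega_j)$. Since $L\varphi=LU-LU'=0$, we have $\varphi\in\mathcal D$. ∎

### 3.3. The Ekman layers

In this subsection we identify $\mathbb R^2$ with $\mathbb C$, so that $a^\perp=ia$. The dot still denotes the real scalar product. For $\sigma=\pm1$, we define in each chamber

$$
\lambda=\frac{1+\sigma i}{\sqrt{2\beta}},\qquad\eta(z)=\frac{\cosh\big(\lambda(z-H/2)/\varepsilon\big)}{\cosh\big(\lambda H/(2\varepsilon)\big)},\qquad\mu=1-\frac1H\int_0^H\eta,\qquad E=\frac{1-\eta}{\mu}.
$$

Then $\beta\lambda^2=\sigma i$ and $\mu=1-2\varepsilon/(\lambda H)+O(e^{-c/\varepsilon})$. The profile $E$ vanishes at both ends and has mean $1$.

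Given $\varphi\in\mathcal D$, let $\Phi^\sigma$ equal $\mathcal R(E\varphi_j)$ in each $Q_j$, and zero elsewhere. By (3.3), $\Phi^\sigma\in\mathcal V$. We set $B^\sigma=\beta\varepsilon(\partial_zu_h,\partial_z\Phi_h^\sigma)$.

**Lemma 3.2.** *Uniformly for $0\le s\le t\le T$,*

$$
\big[(u,\varphi)\big]_s^t+\int_s^t\Big\{(\nabla_hu,\nabla_h\varphi)-(u_h\otimes u_h,\nabla_h\varphi)-(\gamma u,J\varphi+\sigma\varphi)+(1+\sigma)B^\sigma\Big\}=O(\sqrt\varepsilon).\tag{3.4}
$$

*Proof.* We test (2.1) with $\Phi^\sigma$. Inside each chamber, $\Theta=\Phi^\sigma-\varphi$ satisfies

$$
|\Theta|+|\nabla_h\Theta|+|\partial_z\Theta_3|\le C\big(\varepsilon+e^{-cd/\varepsilon}\big),\qquad|\partial_z\Theta_h|\le C\varepsilon^{-1}e^{-cd/\varepsilon}.
$$

Hence $(u,\Theta)=O(\sqrt\varepsilon)$, and $(\nabla_hu,\nabla_h\Theta)+\beta\varepsilon(\partial_zu_3,\partial_z\Theta_3)=O(\sqrt\varepsilon D)$. By (3.2),

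$$
\int_Q e^{-cd/\varepsilon}|u|^2\le C\varepsilon D^2,\qquad\frac1\varepsilon\int_Q e^{-cd/\varepsilon}|u_3||u|\le C\sqrt\varepsilon D^2 .
$$

So the contribution of $\Theta$ to the convective term is $O(\sqrt\varepsilon D^2)$.

It remains to compute $B^\sigma+\varepsilon^{-1}(Ju,\Phi^\sigma)$. Integrating by parts in $z$ and using $\beta\varepsilon^2\eta''=\sigma i\eta$, we get

$$
B^\sigma=\frac\sigma\varepsilon\sum_j\int_{Q_j}u_h\cdot\frac{i\eta}\mu\varphi_j,\qquad\frac1\varepsilon(Ju,\Phi^\sigma)=\sigma B^\sigma-\sum_j\int_{Q_j}u_h\cdot\frac{i}{\varepsilon\mu}\varphi_j .
$$

Since $2i/\lambda=\sqrt{2\beta}\,(i+\sigma)$, we have $i/(\varepsilon\mu)=i/\varepsilon+\gamma(i+\sigma)+O(\varepsilon)$. The singular term contributes $\varepsilon^{-1}(u,J\varphi)=\varepsilon^{-1}(u,L\varphi)=0$. This gives (3.4). ∎

**Corollary 3.3.** *Along the extracted sequence, $(u^\varepsilon(t),\varphi)\to(v(t),\varphi)$ uniformly on $[0,T]$ for every $\varphi\in\mathcal G$, and $v(0)=\Pi u_0$. Moreover, for every $t>0$,*

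$$
\liminf_{\varepsilon\to0}\;\beta\varepsilon\int_0^t\|\partial_zu^\varepsilon\|^2\ge\int_0^t(\gamma v,v).\tag{3.5}
$$

*Proof.* Let $\varphi\in\mathcal D$. Formula (3.4) with $\sigma=-1$ gives $|(u(t)-u(s),\varphi)|\le C|t-s|^{1/2}+C\sqrt\varepsilon$. The first claim follows from the Ascoli–Arzelà argument and the density of $\mathcal D$, after modifying $v$ on a null set of times.

Subtracting the two versions of (3.4), we find $\int_s^{s'}B^{+}=\int_s^{s'}(\gamma u,\varphi)+O(\sqrt\varepsilon)$. Next, $\int_0^H|\eta'|^2=|\lambda|^2/(\varepsilon\operatorname{Re}\lambda)+O(1)$, so that $\beta\varepsilon\|\partial_z\Phi_h^+\|^2\to(\gamma\varphi,\varphi)$. Now use $\beta\varepsilon\|\partial_zu\|^2\ge2B^+-\beta\varepsilon\|\partial_z\Phi_h^+\|^2$ to obtain

$$
\liminf_{\varepsilon\to0}\;\beta\varepsilon\int_s^{s'}\|\partial_zu\|^2\ge\int_s^{s'}\big\{(\gamma v,v)-(\gamma(v-\varphi),v-\varphi)\big\}.
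$$

Summing over a partition of $(0,t)$, and approximating $v$ by step functions with values in $\mathcal D$, proves (3.5). ∎

## 4. Convergence of the convective term

The bounds above give no compactness in time or in $z$. The goal of this section is nevertheless to prove the following statement.

**Proposition 4.1.** *Let $Q=\omega\times(0,H)$ be one of the chambers, and let $\varphi\in C^\infty_{c,\sigma}(\omega)$. For every $t\le T$,*

$$
\int_0^t\!\!\int_Qu_h^\varepsilon\otimes u_h^\varepsilon:\nabla_h\varphi\longrightarrow\int_0^t\!\!\int_Qv\otimes v:\nabla_h\varphi .
$$

### 4.1. Regularisation and the wave system

Fix an open set $\omega'$ with $\operatorname{supp}\varphi\subset\omega'\Subset\omega$. Let $\rho_\ell$ be an even mollifier in $x_h$, of radius $\ell<\operatorname{dist}(\omega',\partial\omega)$, and set $U=\rho_\ell*u$.

Replacing $u$ by $U$ changes the space integral in Proposition 4.1 by at most $C\ell\|u\|\|\nabla_hu\|$, with $C$ independent of $\ell$. The same holds for $v$. So it suffices to prove the statement for $U$ and $\rho_\ell*v$, with $\ell$ fixed. Constants may now depend on $\ell$.

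Write $|\cdot|_k$ for the $H^k(\omega')$ norm at fixed $z$. By (3.1), (3.2) and $\partial_zU_3=-\operatorname{div}_hU_h$, we have for each $k$

$$
\int_0^H|U|_k^2\le C,\qquad\int_0^H|\partial_zU|_k^2\le\frac{CD^2}\varepsilon,\qquad|U|_k\le C\sqrt{\frac d\varepsilon}\,D,\qquad|U_3|_k\le C\sqrt d.\tag{4.1}
$$

We introduce a weight and the corresponding average:

$$
\kappa(z)=\min(1,d/\varepsilon),\qquad\langle f\rangle=\int_0^H\kappa f\,dz\Big/\int_0^H\kappa\,dz .
$$

Let $q$ be defined by $\partial_zq=U_3$ and $\langle q\rangle=0$, and set

$$
b=\langle U_h\rangle,\qquad a=U_h-b,\qquad m=a-\nabla_hq .
$$

Then $\langle a\rangle=\langle m\rangle=0$ and $|b|_k+\sup_z|q|_k\le C$. By (4.1),

$$
\int_QU_h\otimes U_h:\nabla_h\varphi=\mathcal T^1+\mathcal T^2+O(\varepsilon D^2),\tag{4.2}
$$

where

$$
\mathcal T^1=\int_Q\kappa\,b\otimes b:\nabla_h\varphi,\qquad\mathcal T^2=\int_Q\kappa\,a\otimes a:\nabla_h\varphi .
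$$

Let $X$ be the space of $g\in H^1_0(0,H;L^2(\mathbb R^2))^2$ with horizontal support in $\operatorname{supp}\varphi$ and $\int_0^Hg\,dz=0$. Its norm is $\|\partial_zg\|$.

**Lemma 4.2.** *For $g\in X$, we have in the sense of distributions in time*

$$
\frac d{dt}\int_Qm\cdot g+\frac1\varepsilon\int_Qa^\perp\cdot g=F(t)g,\qquad|F(t)g|\le CD(t)\|\partial_zg\|,\tag{4.3}
$$

*where $F(t)$ is a linear form on $X$.*

*Proof.* We test (2.1) with $\Psi=\mathcal R(\rho_\ell*g)$. Write $U_3=\partial_zq$ and integrate by parts, first in $z$ and then in $x_h$. Since $g$ has zero vertical integral,

$$
(u,\Psi)=\int_Q(U_h-\nabla_hq)\cdot g=\int_Qm\cdot g,\qquad(Ju,\Psi)=\int_Qa^\perp\cdot g .
$$

It remains to bound $Fg=(u\otimes u,\nabla\Psi)-\mathcal A_\varepsilon(u,\Psi)$. The norms of $\nabla_h\Psi$ and $\partial_z\Psi_3$ in $L^\infty$, and that of $\partial_z\Psi_h$ in $L^2_z(L^\infty_{x_h})$, are at most $C\|\partial_zg\|$. In the convective term, $\partial_z\Psi_h$ is multiplied by $u_3u_h$. This product is $O(D)$ in $L^2_z(L^1_{x_h})$ by (3.2). All other terms are controlled by (3.1). ∎

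### 4.2. The vertical averages

Let $\overline U=H^{-1}\int_0^HU_h\,dz$. Then $\operatorname{div}_h\overline U=0$, and $|b-\overline U|_k\le C\sqrt\varepsilon$ by the Cauchy–Schwarz inequality. We use the identity, valid for any planar field $f$,

$$
\operatorname{div}_h(f\otimes f)=f\operatorname{div}_hf+f^\perp\operatorname{curl}_hf+\tfrac12\nabla_h|f|^2.\tag{4.4}
$$

It gives

$$
\mathcal T^1=-H\int_\omega(\varphi\cdot\overline U^\perp)\operatorname{curl}_h\overline U+O(\sqrt\varepsilon).
$$

For $x_h\in\omega'$, the number $\operatorname{curl}_h\overline U(t,x_h)$ is the scalar product of $u(t)$ with the field
$$y\mapsto-H^{-1}\nabla_{y_h}^\perp\big[\rho_\ell(x_h-y_h)\big]\mathbf 1_Q(y).$$
This field belongs to $\mathcal D$ by Remark 2.2. By Corollary 3.3, $\operatorname{curl}_h\overline U$ converges pointwise and boundedly to $\operatorname{curl}_h(\rho_\ell*v)$. Hence it converges strongly in $L^2((0,T)\times\omega')$.

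Since $\overline U\rightharpoonup\rho_\ell*v$ in the same space, we can pass to the limit in the product. Using (4.4) again,

$$
\int_0^t\mathcal T^1\longrightarrow\int_0^t\!\!\int_Q(\rho_\ell*v)\otimes(\rho_\ell*v):\nabla_h\varphi.\tag{4.5}
$$

### 4.3. Vanishing of the oscillations

Define $Mf=\varphi\operatorname{curl}_hf-\nabla_h^\perp(\varphi\cdot f)$. This operator is symmetric, because

$$
\int_\omega f'\cdot Mf=\int_\omega\big\{(\varphi\cdot f')\operatorname{curl}_hf+(\varphi\cdot f)\operatorname{curl}_hf'\big\}.\tag{4.6}
$$

The field $g=\kappa Mm$ belongs to $X$ for almost every time. Indeed, $\kappa$ vanishes at both walls and $\langle m\rangle=0$. By (4.1) and the bounds on $b$ and $q$,

$$
\|\partial_zg\|^2\le C\int_0^H\big(|\partial_zm|_1^2+|\kappa'm|_1^2\big)\le CD^2/\varepsilon .
$$

The quantity $I(t)=\frac12\int_Q\kappa\,m\cdot Mm$ is uniformly bounded. We claim that

$$
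I'+\frac1\varepsilon\int_Q\kappa\,a^\perp\cdot Mm=F(\kappa Mm).
$$

To see this, fix $\varepsilon$ and mollify (4.3) in time. Take for $g$ the time-mollified field $\kappa Mm$, and use the symmetry of $M$. We may then remove the mollification, because $\kappa Mm\in L^2(0,T;X)$ and the last two terms of (4.3) define elements of $L^2(0,T;X')$.

Multiplying the claim by $\varepsilon$ and integrating in time, we get

$$
\Big|\int_0^t\!\!\int_Q\kappa\,a^\perp\cdot Mm\Big|\le C\varepsilon+C\sqrt\varepsilon\int_0^TD^2\le C\sqrt\varepsilon.\tag{4.7}
$$

We now compute the left-hand side. We have $\operatorname{curl}_hm=\operatorname{curl}_ha$ and $\operatorname{curl}_ha^\perp=\operatorname{div}_ha$. So (4.6) and (4.4) give

$$
\int_Q\kappa\,a^\perp\cdot Mm=\int_Q\kappa\,\varphi\cdot\big(a^\perp\operatorname{curl}_ha+m\operatorname{div}_ha\big)=-\mathcal T^2-\int_Q\kappa(\varphi\cdot\nabla_hq)\operatorname{div}_ha .
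$$

In the last integral, write $\operatorname{div}_ha=-\partial_zU_3-\operatorname{div}_hb$. The term with $b$ disappears since $\langle q\rangle=0$. Integrating by parts in $z$,

$$
-\int_Q\kappa(\varphi\cdot\nabla_hq)\operatorname{div}_ha=-\frac12\int_Q\kappa\,\varphi\cdot\nabla_hU_3^2-\int_Q\kappa'(\varphi\cdot\nabla_hq)U_3 .
$$

The first term on the right vanishes because $\operatorname{div}_h\varphi=0$. The second is $O(\sqrt\varepsilon)$ by the last bound in (4.1). Comparing with (4.7), we conclude that $\int_0^t\mathcal T^2=O(\sqrt\varepsilon)$. Together with (4.2) and (4.5), this proves Proposition 4.1. ∎

### 4.4. The limit system

We pass to the limit in (3.4), with $\sigma=-1$ and $s=0$, using Corollary 3.3 and Proposition 4.1. The limit contains the term
$$(\gamma v,J\varphi)=\sqrt{2\beta}\,\sum_j\int_{\omega_j}v_j\cdot\varphi_j^\perp .$$
It vanishes, because $\varphi_j^\perp$ is a gradient on $\mathbb R^2$, while $v_j$ is an $L^2$ limit of fields in $C^\infty_{c,\sigma}(\omega_j)$. We obtain (2.3). By uniqueness, the whole family converges. This proves Theorem 2.3(1).

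## 5. Damping of the inertial waves

When discussing eigenvectors, we complexify the spaces and use the Hermitian product.

### 5.1. A virial identity and its consequences

**Proposition 5.1.** *Let $\Omega\subset\mathbb R^3$ be any bounded open set. If $U\in\mathcal V_h$ and $LU=i\alpha U$ with $\alpha\in\mathbb R\setminus\{0\}$, then $U=0$.*

*Proof.* Set $\Lambda_0=x_h\cdot\nabla_h+1$ and $\Lambda U=\Lambda_0U+U_3e_3$. A direct computation gives $\operatorname{div}\Lambda U=(x_h\cdot\nabla_h+2)\operatorname{div}U$. So $\Lambda$ maps $\mathcal C$ into itself and, by density, $\mathcal V_h$ into $\mathcal H$. Pairing the eigenvalue equation with $\Lambda U$, we find

$$
i\alpha\,(U,\Lambda_0U)+i\alpha\|U_3\|^2=(JU,\Lambda_0U).
$$

The operators $\Lambda_0$ and $J$ are skew-symmetric and commute. Hence $(U,\Lambda_0U)$ is purely imaginary and $(JU,\Lambda_0U)$ is real. Taking imaginary parts gives $U_3=0$. Therefore $\operatorname{div}_hU_h=0$ in $\mathbb R^3$.

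Since $JU-i\alpha U$ is orthogonal to $\mathcal C$, its curl vanishes in $\Omega$. The third component gives $i\alpha\operatorname{curl}_hU_h=\operatorname{div}_hU_h=0$ in $\Omega$. Outside $\Omega$, we have $\nabla_hU=0$ almost everywhere. Thus almost every slice $U_h(\cdot,z)\in H^1(\mathbb R^2)$ is both divergence-free and curl-free, hence zero. ∎

*Proof of Theorem 2.3(2).* For $\psi\in\mathcal H$, define
$$\Gamma^\varepsilon\psi=\int_0^T(u^\varepsilon,\psi)\,u^\varepsilon\,dt .$$
These operators are symmetric and non-negative on $\mathcal H$, with bounded traces, and $\|\Gamma^\varepsilon\psi\|_{\mathcal V_h}\le C\|\psi\|$. After extraction, $\Gamma^\varepsilon\psi\rightharpoonup\Gamma\psi$ in $\mathcal V_h$ for every $\psi$. By Fatou's lemma $\Gamma$ has finite trace, so it is compact on $\mathcal H$.

For $\psi\in\mathcal C$, equation (2.1) gives $\varepsilon\frac d{dt}(u,\psi)=(u,L\psi)+O(\varepsilon D)$. Apply this to the product $(u,\psi)(u,\tilde\psi)$, integrate over $(0,T)$ and let $\varepsilon\to0$. We obtain $(\Gamma L\psi,\tilde\psi)+(\Gamma\psi,L\tilde\psi)=0$. By density, $\Gamma L=L\Gamma$.

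Each eigenspace of $\Gamma$ with positive eigenvalue is therefore finite-dimensional, contained in $\mathcal V_h$, and invariant under the skew-adjoint operator $L$. By Proposition 5.1, $L$ vanishes on it. By Proposition 3.1, it lies in $\mathcal G$.

Consequently $\int_0^T(u^\varepsilon,\psi)^2\to(\Gamma\psi,\psi)=0$ whenever $\psi\in\mathcal H$ is orthogonal to $\mathcal G$. This limit does not depend on the subsequence. Combining it with part (1), we get $(u^\varepsilon-v,\psi)\to0$ in $L^2(0,T)$ for every $\psi\in L^2(\Omega)^3$.

Finally, the maps $U\mapsto U_3$ and $U\mapsto\int U\,dz$ are compact from $\mathcal V_h$ into $L^2(\Omega)$ and $L^2(\mathbb R^2)$ respectively, by Rellich's theorem. The remaining claims follow from (A4). ∎

### 5.2. Linear waves in a cylinder

In this subsection and the next, $\Omega=\omega\times(0,H)$ is of type (CYL).

For $n\ge0$, set $k_n=n\pi/H$. Let $\Pi_n$ be the orthogonal projection of $L^2(\Omega)^3$ onto the fields
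$$\big(f(x_h)\cos k_nz,\;r(x_h)\sin k_nz\big).$$
These projections add up to the identity and commute with $J$ and $\nabla_h$. For $n\ge1$, the elements of $\Pi_n\mathcal C$ have $f\in C_c^\infty(\omega)^2$ and $\operatorname{div}_hf+k_nr=0$.

Such fields do not vanish at $z=0$ and $z=H$. We correct this with a variant of Kato's layer [14] which loses no horizontal derivative. Choose a smooth map $\theta:[0,H]\to[0,H]$ such that:

- $\theta=0$ near $0$, and $\theta=H$ near $H$;
- $\theta(z)=z$ for $d\ge\varepsilon$;
- $|\theta'|+\varepsilon|\theta''|\le C$.

Define

$$
Ky(x_h,z)=\big(\theta'(z)\,y_h(x_h,\theta(z)),\;y_3(x_h,\theta(z))\big).
$$

Then $K$ maps $\Pi_n\mathcal C$ into $\mathcal C$. For $y\in\Pi_n\mathcal C$, we have $Ky\to y$ in $\mathcal V_h$ as $\varepsilon\to0$. It follows that $\Pi_n$ preserves $\mathcal H$ and $\mathcal V_h$. Being self-adjoint, it commutes with $\mathbb P$, and hence with $L$.

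Set $\mathcal H_n=\Pi_n\mathcal H$ and $\mathcal V_n=\Pi_n\mathcal V_h$. Then $\mathcal H_0=\mathcal G$. For fixed $\varepsilon$, the operator $K$ is continuous from $\mathcal H_n$ to $\mathcal H$, and from $\mathcal V_n$ to $\mathcal V$.

**Lemma 5.2.** *For $n\ge1$, the operator $L$ is compact and injective on $\mathcal H_n$.*

*Proof.* Let $y,y'\in\mathcal H_n$ have horizontal profiles $f,f'$. Then $(Ly,y')=\frac H2\int f^\perp\cdot\overline{f'}$. Splitting the Fourier transforms along $\xi$ and $\xi^\perp$ gives

$$
\big|\hat f^\perp\cdot\overline{\hat f'}\big|\le|\xi|^{-1}\big(|\xi\cdot\hat f|\,|\hat f'|+|\hat f|\,|\xi\cdot\hat f'|\big).
$$

Since $\|\operatorname{div}_hf\|_{L^2(\mathbb R^2)}\le C\|y\|$, we get for every $R>0$
$$\|Ly\|\le CR^{-1}\|y\|+C\|\hat f\|_{L^2(|\xi|<R)}.$$
As $\omega$ is bounded, the last term tends to zero along weakly null sequences. So $L$ is compact. If $Ly=0$, then $\partial_zy_h=0$, which forces $f=0$ and $y=0$. ∎

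Fix $n\ge1$. Let $A$ be the non-negative self-adjoint operator on $\mathcal H_n$ associated with the form $\|\nabla_hy\|^2$ on $\mathcal V_n$. Let $S_\varepsilon(t)$ be the contraction semigroup generated by $-(A+L/\varepsilon)$. The field $w=S_\varepsilon(t)y$ satisfies

$$
\|w(t)\|^2+2\int_0^t\|\nabla_hw\|^2=\|y\|^2,\qquad\|w\|_{L^4(\Omega)}^4\le C\|w\|^2\|\nabla_hw\|^2.\tag{5.1}
$$

The second inequality is (A1) applied to the profiles, and holds on all of $\mathcal V_n$.

**Proposition 5.3.** *For every $y\in\mathcal H_n$,*
$$\int_0^T\big(\|S_\varepsilon(t)y\|^2+\|S_\varepsilon(t)y\|_{L^4}^4\big)\,dt\longrightarrow0 .$$

*Proof.* By (5.1), the maps $y\mapsto S_\varepsilon(\cdot)y$ are uniformly bounded from $\mathcal H_n$ into $L^2_t(L^2)\cap L^4_t(L^4)$. By Lemma 5.2, we may therefore assume that $Ly=i\alpha y$ with $\alpha\ne0$. We may also replace $y$ by $y_\varepsilon=(1+\sqrt\varepsilon A)^{-1}y$, which tends to $y$. Put $w=S_\varepsilon(t)y_\varepsilon$.

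*Step 1: asymptotic compactness.* Since $\varepsilon Ay_\varepsilon=\sqrt\varepsilon\,(y-y_\varepsilon)$, the vector $e_\varepsilon=(\varepsilon A+L-i\alpha)y_\varepsilon$ tends to zero. The semigroup commutes with its generator, so

$$
w(t)=(\varepsilon A-i\alpha)^{-1}\big(S_\varepsilon(t)e_\varepsilon-Lw(t)\big).
$$

The resolvents on the right have norm at most $1/|\alpha|$ and converge strongly to $-(i\alpha)^{-1}$. The operator $L$ is compact. Hence, for any sequences $\varepsilon_k\to0$ and $t_k\ge0$, the corresponding values $w_k=w(t_k)$ have a subsequence converging strongly in $\mathcal H_n$. Its limit $w_*$ satisfies $Lw_*=i\alpha w_*$.

*Step 2: a bound uniform in time.* Given $\delta>0$, we claim that for $\varepsilon$ small enough and all $t\ge0$,

$$
\|w(t)\|^2+\|w(t)\|_{L^4}^4\le\delta\big(1+\|\nabla_hw(t)\|^2\big).\tag{5.2}
$$

Otherwise (5.2) fails along a sequence $w_k\to w_*$ as in Step 1. Choose $y'\in\mathcal V_n$ close to $w_*$, and apply the $L^4$ inequality in (5.1) to $w_k-y'$. For large $k$ this gives $\|w_k\|_{L^4}^4\le\frac\delta2\|\nabla_hw_k\|^2+C$.

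The failure of (5.2) then implies that $\|\nabla_hw_k\|$ is bounded. So $w_*\in\mathcal V_h$, and $w_*=0$ by Proposition 5.1. But then $w_k\to0$ in $L^2$ and in $L^4$, so that (5.2) holds for large $k$. This is a contradiction.

Integrating (5.2) in time and using (5.1), we conclude, since $\delta$ is arbitrary. ∎

### 5.3. Dissipation in the initial layer

We now transfer the damping to the nonlinear solutions.

**Proposition 5.4.** *In case* (CYL), *for every $\tau>0$,*

$$
\liminf_{\varepsilon\to0}\;2\int_0^\tau\|\nabla_hu^\varepsilon\|^2\ge\|u_0-\Pi u_0\|^2.\tag{5.3}
$$

*Proof.* Take a finite sum $y=\sum_{n=1}^{n_0}y_n$ of real fields, with $y_n$ in the domain of $A$ in $\mathcal H_n$. Set $w=\sum_nS_\varepsilon(t)y_n$. Then $\varepsilon\partial_tw=-\sum_nS_\varepsilon(t)(\varepsilon Ay_n+Ly_n)$. By Proposition 5.3,

$$
\int_0^\tau\big(\|w\|^2+\|\varepsilon\partial_tw\|^2+\|w\|_{L^4}^4\big)\longrightarrow0.\tag{5.4}
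$$

Also $\|w(\tau)\|\to0$, since $\|w(t)\|$ is non-increasing.

The field $Z=Kw$ is an admissible test function in (2.1). Write $Z=w+Y$, where $Y$ is supported in $\{d\le\varepsilon\}$. For a field $F$ with modes $n\le n_0$, set $F^\sharp(x_h)=\sup_z|F|$. The vertical profiles span a finite-dimensional space, so $\|F^\sharp\|_{L^p(\omega)}\le C\|F\|_{L^p(\Omega)}$. We have

$$
|Y|\le Cw^\sharp,\quad|\partial_tY|\le C(\partial_tw)^\sharp,\quad|\nabla_hY|\le C(\nabla_hw)^\sharp,\quad|\partial_zZ|\le C\big(1+\varepsilon^{-1}\mathbf 1_{\{d\le\varepsilon\}}\big)w^\sharp .
$$

Since $\Pi_nu\in\mathcal V_n$, the equation for $w$ gives $(u,\partial_tw)=-(\nabla_hu,\nabla_hw)+\varepsilon^{-1}(Ju,w)$. The singular terms in $w$ therefore cancel in (2.1), which becomes

$$
\big[(u,Z)\big]_0^\tau+2\int_0^\tau(\nabla_hu,\nabla_hw)=\int_0^\tau\big\{R_\varepsilon+(u\otimes u,\nabla Z)\big\},\tag{5.5}
$$

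where

$$
R_\varepsilon=(u,\partial_tY)-\varepsilon^{-1}(Ju,Y)-(\nabla_hu,\nabla_hY)-\beta\varepsilon(\partial_zu,\partial_zZ).
$$

By (3.2), $\|u\|_{L^2(d\le\varepsilon)}\le C\sqrt\varepsilon D$. Together with (3.1), this yields

$$
|R_\varepsilon|\le CD\big(\|\varepsilon\partial_tw\|+\|w\|+\sqrt\varepsilon\,\|\nabla_hw\|\big).
$$

To estimate the convective term, let $\zeta(z)=\|u(\cdot,z)\|_{L^4(\omega)}$. By (A1), $\int_0^H\zeta^2\le CD$. We integrate the terms with horizontal derivatives by parts, and bound them by

$$
C\int_\Omega|u|\,|\nabla_hu|\,w^\sharp\le CD^{3/2}\|w\|_{L^4}.
$$

For the term with the vertical derivative, the second bound in (3.2) gives

$$
\int_\Omega|u_3|\,|u|\,|\partial_zZ|\le CD\|w\|_{L^4}\int_0^H\big(1+\varepsilon^{-1/2}\mathbf 1_{\{d\le\varepsilon\}}\big)\zeta\,dz\le CD^{3/2}\|w\|_{L^4}.
$$

By (5.1), (5.4) and Hölder's inequality, the right-hand side of (5.5) tends to zero. Moreover $Z(\tau)\to0$ and $Z(0)\to y$ in $L^2$. Therefore
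$$2\int_0^\tau(\nabla_hu,\nabla_hw)\longrightarrow(u_0,y).$$

Now $\|\nabla_hu\|^2\ge2(\nabla_hu,\nabla_hw)-\|\nabla_hw\|^2$, and $2\int_0^\tau\|\nabla_hw\|^2\le\|y\|^2$. So the left-hand side of (5.3) is at least $2(u_0,y)-\|y\|^2$. The admissible fields $y$ are dense in $\mathcal H\ominus\mathcal G$. Letting $y\to u_0-\Pi u_0$ proves (5.3). ∎

### 5.4. End of the proof

We prove Theorem 2.4 and Theorem 2.3(3) together. In both cases $\|u_0^\varepsilon\|\to\|u_0\|$ and (5.3) holds; for Theorem 2.3(3), inequality (5.3) is trivial.

Let $t>0$. Apply (5.3) on $(0,\tau)$ and weak lower semicontinuity on $(\tau,t)$, then let $\tau\to0$. We find

$$
\liminf_{\varepsilon\to0}\;2\int_0^t\|\nabla_hu^\varepsilon\|^2\ge\|u_0-\Pi u_0\|^2+2\int_0^t\|\nabla_hv\|^2.\tag{5.6}
$$

Adding twice (3.5) and using the energy equality in (A2), we get

$$
\liminf_{\varepsilon\to0}\;2\int_0^t\mathcal A_\varepsilon(u^\varepsilon,u^\varepsilon)\ge\|u_0\|^2-\|v(t)\|^2 .
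$$

By (2.2), it follows that

$$
\limsup_{\varepsilon\to0}\;\sup_{t'\ge t}\|u^\varepsilon(t')\|\le\|v(t)\|.\tag{5.7}
$$

Consider any sequence of times $t_\varepsilon\to t_*\in(0,\infty]$.

- If $t_*<\infty$, letting $t\uparrow t_*$ in (5.7) gives $\limsup\|u^\varepsilon(t_\varepsilon)\|\le\|v(t_*)\|$. By Theorem 2.3(1), $(u^\varepsilon(t_\varepsilon),v(t_*))\to\|v(t_*)\|^2$. Hence $u^\varepsilon(t_\varepsilon)\to v(t_*)$ strongly.
- If $t_*=\infty$, then $u^\varepsilon(t_\varepsilon)\to0$, by (5.7) and the decay of $v$.

This proves uniform convergence on $[\tau,\infty)$. If $u_0\in\mathcal G$, the case $t_*=0$ is also covered, because $\limsup\|u^\varepsilon(t_\varepsilon)\|\le\|u_0\|=\|v(0)\|$. Theorem 2.3(3) follows.

Finally, consider the three quantities

$$
2\int_0^\tau\|\nabla_hu^\varepsilon\|^2,\qquad2\int_\tau^\infty\|\nabla_hu^\varepsilon\|^2,\qquad2\beta\varepsilon\int_0^\infty\|\partial_zu^\varepsilon\|^2 .
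$$

Their lower limits are bounded from below by (5.6), by weak lower semicontinuity, and by (3.5), respectively. By (A2), the three lower bounds add up to $\|u_0\|^2$. By (2.2), the upper limit of the sum of the three quantities is at most $\|u_0\|^2$. So each quantity converges to its lower bound.

The first of these limits is the second assertion of Theorem 2.4. The second, combined with weak convergence, gives $\nabla_hu^\varepsilon\to\nabla_hv$ in $L^2((\tau,\infty)\times\Omega)$. Theorem 2.4 is proved. ∎

## 6. Future perspectives

Two questions remain. First, for ill-prepared data in containers of type (TOP), we do not know whether the full horizontal velocity converges strongly. By Theorem 2.3(2), a failure could only come from oscillation or concentration in $z$. Second, Proposition 5.3 gives no rate. For smooth cross-sections, the thickness $\sqrt\varepsilon$ of the side-wall layers suggests a damping time of the same order.

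## Appendix. Some well-known results

**(A1) Ladyzhenskaya's inequality** [22, Chapter III]. For $f\in H^1(\mathbb R^2)$, we have $\|f\|_{L^4}^2\le C\|f\|_{L^2}\|\nabla f\|_{L^2}$.

**(A2) The 2-D theory.** A solution of (2.3) is unique, belongs to $C([0,\infty);\mathcal G)$, and satisfies

$$
\|v(t)\|^2+2\int_0^t\big\{\|\nabla_hv\|^2+(\gamma v,v)\big\}=\|\Pi u_0\|^2 .
$$

In particular, it decays exponentially. This is the Lions–Prodi argument [22, Chapter III, §3]. It uses only (A1) in each chamber and the antisymmetry of the convective trilinear form on $\mathcal W$.

**(A3) Extension by zero** [12, §1.4.2]. If $\omega$ is a bounded open set with Lipschitz boundary, and $\psi\in H^2(\mathbb R^2)$ vanishes almost everywhere outside $\omega$, then $\psi\in H^2_0(\omega)$.

**(A4) Ehrling's lemma.** Let $\mathcal S$ be a compact operator from $\mathcal V_h$ into a Banach space, and let $(\psi_k)$ be an orthonormal basis of $\mathcal H$. For each $\delta>0$ there is $C_\delta$ such that

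$$
\|\mathcal SU\|^2\le\delta\|U\|_{\mathcal V_h}^2+C_\delta\sum_k2^{-k}(U,\psi_k)^2\qquad\text{for all }U\in\mathcal V_h .
$$

Otherwise, there would be a bounded, weakly null sequence in $\mathcal V_h$ whose image under $\mathcal S$ stays away from zero.
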